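\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\F{{\mathcal F}}
\newcommand\Oo{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\p{{\mathfrak p}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{Orthogonality and completeness of the multi-indexed Askey--Wilson, Wilson and continuous Hahn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-indexed Askey--Wilson, Wilson, continuous Hahn and Meixner--Pollaczek polynomials of Odake and Sasaki are eigenfunctions of second order difference operators with imaginary shifts. They come with a positive weight, but their orthogonality depends on the complex zeros of a Casorati determinant $\Omega$ in a strip, and deciding when it holds has been an open problem. Using a Christoffel transform of the dual measure, we prove that the zeros of $\Omega$ in the open strip are real, and that the polynomials satisfy Parseval's identity even when they are not orthogonal. They are orthogonal if and only if $\Omega$ has no zero in a certain real interval and they have no common zero on the support of the weight. We deduce explicit ranges of orthogonality for any number of indices.
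\end{abstract}

\section{Introduction}
Exceptional orthogonal polynomials skip finitely many degrees, and yet they form an orthogonal basis of eigenfunctions of a second order operator \cite{GKM}. They are usually built from Wronskian or Casorati determinants of classical polynomials. The construction is algebraic, and it produces a candidate weight with a determinant $\Omega$ in its denominator. Whether the polynomials really are orthogonal and complete is a separate, analytic question. For differential operators it concerns the real zeros of $\Omega$, and it goes back to Krein and Adler \cite{Kr,Ad}.

Dur\'an \cite{Du} treated this question for the Meixner and Laguerre families by exchanging the variable and the index. The dual measure of his exceptional Meixner polynomials is a Christoffel transform of a classical measure, that is, its product with a polynomial. From the positivity of that measure he obtains both the nonvanishing of $\Omega$ and completeness. In this paper we carry that idea to the top of the Askey scheme, where the operators shift the variable in the imaginary direction.

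Let $\F=(F_1,F_2)$ be a pair of finite sets of nonnegative integers. Odake and Sasaki \cite{OS2} associated to $\F$ the multi-indexed Wilson and Askey--Wilson polynomials $P_n$, $n\ge0$. Odake \cite{Od1} did the same for the continuous Hahn and Meixner--Pollaczek families. The $P_n$ are polynomials in a variable $\eta=\eta(x)$, and their candidate weight is
\begin{equation}\label{rho}
\rho(x)=\frac{\tilde w(x)}{\Omega(x+i/2)\,\Omega(x-i/2)},
\end{equation}
where $\tilde w$ is a classical weight. This function is nonnegative on the real line, but that does not make the $P_n$ orthogonal. The proof of orthogonality moves a contour across the strip $|\im x|\le 1/2$, and the zeros of $\Omega$ in the strip contribute residues.

The absence of such zeros is therefore sufficient. Odake and Sasaki point out in \cite[\S2.2 and \S3.4]{OS2} that the residues might also cancel. They state that they have neither a proof of cancellation nor a general way of restricting the parameters so that the strip is free of zeros, only numerical evidence for few indices. This is the \emph{hermiticity problem}. For one index and a range of parameters, zeros on the real half line had been excluded in \cite{OS1}, where the simplest case is solved. In \cite{Od1} it is noted that the degree of $\Omega$ must be even, and several sufficient conditions are observed (see also \cite{Od2}). Later work takes hermiticity as a hypothesis \cite{Od3}. Completeness is asserted in these papers, but we know of no proof.

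We work in the natural range of the construction, where the seed functions have negative eigenvalues (Definition \ref{adm}). Section 2 collects the notation and the algebraic identities that we borrow from \cite{OS2,Od1}, and introduces the dual measure.

In Section 3 we prove that \emph{$\eta$ is real at every zero of $\Omega$ in the open strip} (Theorem \ref{real}). A nonreal zero would produce a nonzero function of norm zero for the dual measure. The argument is a complex relative of the broken extremals of Jacobi's theory of conjugate points.

In Section 4 we prove that \emph{the $P_n$ always satisfy Parseval's identity in $L^2(\rho)$}, so that they are always complete (Theorem \ref{pars}). We then answer the hermiticity problem with a necessary and sufficient condition (Theorem \ref{crit}): \emph{the $P_n$ are orthogonal if and only if $\Omega$ has no zero in an explicit real interval and the $P_n$ have no common zero for real $x$.} In particular, the residues at zeros in the open strip cannot cancel for all pairs of degrees.

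Because only real zeros matter, they can be followed as the parameters move. Section 5 uses this to give explicit inequalities that ensure orthogonality of Wilson and Askey--Wilson polynomials with any number of indices of one type. Section 6 shows that in the continuous Hahn case orthogonality depends only on $\F$ and one real number, and proves it when the indices alternate in parity. We believe that a parity rule of this kind is among the observations of \cite{Od1}, and we claim only the proof and the range. The explicit conditions of Sections 5 and 6 are proved to be sufficient; we do not prove that they are necessary.

\section{Preliminaries}
We write $f^\pm(x)=f(x\pm i/2)$, $\Delta f=f^+-f^-$, $\{f,g\}=f^+g^--f^-g^+$ and $f^*(x)=\overline{f(\bar x)}$. A function is real if $f^*=f$.

\subsection{The four classical families}
We abbreviate the families as AW, W, cH and MP; see \cite{KLS} for their properties. We set $[y]=y$ and let $\Gamma$ be Euler's function, except in the case AW, where $0<q<1$, $[y]=1-q^y$ and $\Gamma(y)=1/(q^y;q)_\infty$. In all cases $\Gamma(y+1)=[y]\Gamma(y)$ and $1/\Gamma$ is entire. A double sign denotes the product over both signs.

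For AW and W we take $\eta=\cos(x\log q)$ and $\eta=x^2$, respectively, and
$$
V=\frac{\prod_{j=1}^4[a_j+ix]}{[2ix][2ix+1]},\qquad w=\frac{\prod_{j=1}^4\Gamma(a_j\pm ix)}{\Gamma(\pm2ix)}.
$$
Each of the pairs $\{a_1,a_2\}$ and $\{a_3,a_4\}$ is closed under conjugation (for AW this is only required of the numbers $q^{a_j}$). For cH and MP we take $\eta=x$ and, respectively,
\begin{align*}
V&=(a_1+ix)(a_3+ix),& w&=\Gamma(a_1+ix)\Gamma(a_2-ix)\Gamma(a_3+ix)\Gamma(a_4-ix),\\
V&=ie^{-i\theta}(a_1+ix),& w&=e^{(2\theta-\pi)x}\,\Gamma(a_1\pm ix).
\end{align*}
Here $a_2=\bar a_1$ and $a_4=\bar a_3$ for cH, while $a_1=a_2$ is real and $0<\theta<\pi$ for MP. We always assume $\re a_j>0$.

A function is called \emph{symmetric} if it is even (W), or even and of period $2\pi/|\log q|$ (AW). For cH and MP this is no restriction. Integrals are taken over $\RR$, or over one period for AW, and $L^2$ spaces consist of symmetric functions. The real values of $\eta$ in the open strip $|\im x|<1/2$ form the interval
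$$
J=\big(-\cosh(\tfrac12\log q),\cosh(\tfrac12\log q)\big)\ \ \text{(AW)},\qquad J=(-\tfrac14,\infty)\ \ \text{(W)},
$$
and $J=\RR$ for cH and MP.

The classical polynomials $p_n(\eta)$ form an orthogonal basis of $L^2(w)$, with squared norms $\nu_n$. They satisfy $Hp_n=E_np_n$, where $0=E_0<E_1<\cdots$ and
$$
Hf=V\,(f(x-i)-f(x))+V^*(f(x+i)-f(x)).
$$
The function $W=(wV)^+$ is positive on $\RR$ and holomorphic in the closed strip. Except for AW, both $w$ and $W$ decay exponentially in horizontal strips. We have
\begin{equation}\label{green}
wHf=\Delta(W\Delta f),\qquad w\,(gHf-fHg)=\Delta(W\{f,g\}).
\end{equation}

Let $\Oo_r$ be the space of symmetric functions that are holomorphic and of polynomial growth in some strip $|\im x|<r'$ with $r'>r$. Symmetry cancels the poles of $V$ and $V^*$, so $H$ maps $\Oo_r$ into $\Oo_{r-1}$ for $r\ge1$.

\subsection{The multi-indexed polynomials}
Let $F_1,F_2$ have $k_1,k_2$ elements, with $k=k_1+k_2\ge1$ and $F_2=\emptyset$ for MP. Put $\gamma(x)=q^{-x^2}$ for AW and $\gamma=1$ otherwise. Define
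$$
g_1(x;a)=\frac{\gamma(x)}{\Gamma(a_1\pm ix)\Gamma(a_2\pm ix)}\quad\text{or}\quad g_1(x;a)=\frac{e^{\pi x}}{\Gamma(a_1+ix)\Gamma(a_2-ix)},
$$
the first for AW and W, the second for cH and MP. For $d\in F_1$, let $\xi_d$ be the polynomial $p_d$, in its standard normalization, with $(a_1,a_2)$ replaced by $(1-a_2,1-a_1)$. Then $g_1\xi_d$ is an eigenfunction of $H$ with eigenvalue
$$
-[a_1+a_2-d-1][a_3+a_4+d]
$$
(for MP, $-2(2a_1-d-1)\sin\theta$). For $d\in F_2$ we exchange the two pairs of parameters and write $g_2$ instead of $g_1$. We obtain $k$ real entire functions $\phi_1,\dots,\phi_k$, the \emph{seeds}, with $H\phi_j=\epsilon_j\phi_j$. Up to $\sqrt w$ and factors of period $i$, they are the virtual states of \cite{OS2,Od1}.

Let $S_m=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$, and write
$$
C(f_1,\dots,f_m)=\det\big(f_j(x+is)\big)_{1\le j\le m,\ s\in S_m},\qquad D_m=C(1,\eta,\dots,\eta^{m-1}).
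$$
Set $\tilde a_j=a_j-\frac{k_1-k_2}2$ for $j=1,2$ and $\tilde a_j=a_j+\frac{k_1-k_2}2$ for $j=3,4$. A tilde on $w$ or $W$ refers to these parameters. With $a+t$ denoting a shift of all the $a_j$ by $t$, put
$$
\Pi_t=\prod_{l=1}^{k_1}g_1(x;\tilde a+l-t)\prod_{l=1}^{k_2}g_2(x;\tilde a+l-t),
$$
and define
$$
\Omega=\frac{C(\phi_1,\dots,\phi_k)}{D_k\,\Pi_{1/2}},\qquad Kf=\frac{C(\phi_1,\dots,\phi_k,f)}{D_{k+1}\,\Pi_0},\qquad P_n=Kp_n .
$$
Up to constants, $\Omega$ and $P_n$ are the $\Xi_{\mathcal D}$ and $P_{\mathcal D,n}$ of \cite{OS2,Od1}. We can write $Kf=\sum_{s\in S_{k+1}}b_s(x)f(x+is)$, where the $b_s$ are rational in $x$ (in $q^{ix}$ for AW). With $\rho$ as in (\ref{rho}), the formal adjoint of $K$ is
$$
K^\dagger y=\frac1w\sum_{s\in S_{k+1}}(\rho\, b_sy)(x-is).
$$

Let $\p(t)=\prod_{j=1}^k(t-\epsilon_j)$. We use four algebraic facts from \cite[\S2.3 and \S3.3]{OS2} and \cite[\S3 and \S4]{Od1}, valid when $\Omega\not\equiv0$.
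\begin{itemize}
\item[(A)] $\Omega$ and the $P_n$ are real polynomials in $\eta$.
\item[(B)] $P_0$ is a constant multiple of the polynomial $\Omega$ with parameters $a+\frac12$.
\item[(C)] $K^\dagger K=\kappa\,\p(H)$ for a constant $\kappa\ne0$.
\item[(D)] $(E_m-E_n)\,\rho P_mP_n$ is a constant multiple of $\Delta\big(\tilde W\{P_m,P_n\}/\Omega^2\big)$.
\end{itemize}
Identity (C) is the product of the $k$ Darboux factorizations, whose first order factors compose to a constant times $\rho^{1/2}Kw^{-1/2}$. Identity (D) is Green's formula for the difference equation of the $P_n$.

\subsection{Admissibility and the dual measure}
\begin{definition}\label{adm}
The parameters and the pair $\F$ are \emph{admissible} if $\Omega\not\equiv0$, all $\epsilon_j<0$ and all $\re\tilde a_j>0$.
\end{definition}
The last two conditions hold if $2\re a_j>1+d$ for $j=1,2$, $d\in F_1$, and for $j=3,4$, $d\in F_2$. Admissibility is assumed from now on.

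Write $\hat f(n)=\int fp_nw\,dx$. The map $f\mapsto\hat f$ identifies $L^2(w)$ with the $L^2$ space of the dual measure $\mu=\sum_n\nu_n^{-1}\delta_{E_n}$. Following \cite{Du}, we consider its Christoffel transform $\p\mu$, all of whose masses are positive. The corresponding bilinear form is
$$
Q(f,g)=\sum_{n\ge0}\frac{\p(E_n)}{\nu_n}\,\hat f(n)\hat g(n).
$$

\begin{lemma}\label{form}
If $f\in\Oo_{k/2}$ is nonzero, then $0<Q(f,f^*)<\infty$. Moreover, there are functions $f_\tau\in\Oo_k$ such that, as $\tau\to0$, $f_\tau\to f$ pointwise in $|\im x|\le k/2$ and $Q(f_\tau-f,f_\tau^*-f^*)\to0$. If $v\in\Oo_k$, then $Q(f,v)=\int f\,\p(H)v\,w\,dx$.
\end{lemma}

\begin{proof}
Shifting contours in (\ref{green}) gives $\widehat{Hg}(n)=E_n\hat g(n)$ for $g\in\Oo_1$, and $\int W\Delta g\,\overline{\Delta p_n}\,dx=E_n\hat g(n)$ for $g\in\Oo_{1/2}$. In particular the $\Delta p_n$ are orthogonal with respect to $W$, with squared norms $E_n\nu_n$. By Bessel's inequality,
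$$
\sum_n\frac{E_n^{2m}|\hat f(n)|^2}{\nu_n}\le\int|H^mf|^2w\,dx,\qquad \sum_n\frac{E_n^{2m+1}|\hat f(n)|^2}{\nu_n}\le\int|\Delta H^mf|^2W\,dx,
$$
for $2m\le k$ and $2m+1\le k$, respectively. Hence $Q(f,f^*)$ is finite. It is positive because the $p_n$ are complete, and completeness also gives the last assertion.

Take $f_\tau(x)=(\pi\tau)^{-1/2}\int_\RR e^{-(x-t)^2/\tau}f(t)\,dt$. This function is entire and belongs to every $\Oo_r$. Moving the line of integration through $x$ shows that $f_\tau\to f$ locally uniformly, with a common polynomial bound, in a strip wider than $|\im x|\le k/2$. The two inequalities above, applied to $f_\tau-f$, and dominated convergence finish the proof.
\end{proof}

\section{The zeros of the Casorati determinant}
For $\zeta\in\CC$ we define a meromorphic function $G_\zeta$ of period $i$ by
$$
\frac1{G_\zeta(x)}=\begin{cases}\gamma(x)\,(q^{i\zeta\pm ix};q)_\infty\,(q^{1-i\zeta\pm ix};q)_\infty&\text{(AW)},\\ \cosh2\pi x-\cosh2\pi\zeta&\text{(W)},\\ e^{2\pi x}-e^{2\pi\zeta}&\text{(cH, MP)}.\end{cases}
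$$
Both $\phi_j/\gamma$ and $1/(\gamma G_\zeta)$ are entire functions of $\eta$. The zeros of the second are the points $\eta(\zeta+im)$, $m\in\ZZ$, counted with repetitions. The product $G_\zeta\phi_j$ is symmetric and satisfies $H(G_\zeta\phi_j)=\epsilon_jG_\zeta\phi_j$. By Stirling's formula it has polynomial growth in horizontal strips, away from its poles.

\begin{lemma}\label{null}
Suppose that either
\begin{enumerate}
\item $\Omega$ vanishes at a point $x_0$ with $|\im x_0|<1/2$, and $m=k$; or
\item all the $P_n$ vanish at a real point $x_0$, and $m=k+1$.
\end{enumerate}
Put $\zeta=x_0+i(m-1)/2$. Then there is a combination $f=\sum_j\alpha_j\phi_j$ that vanishes at $x_0+is$, $s\in S_m$, and such that $u=G_\zeta f$ is a nonzero element of $\Oo_{k/2}$ with $Ku=0$.
\end{lemma}

\begin{proof}
Consider the $k\times m$ matrix of the successive divided differences of the functions $\phi_j/\gamma$ at the nodes $\eta(x_0+is)$, $s\in S_m$. We claim that its rank is less than $k$. In case 1, its determinant is a nonzero multiple of $\Pi_{1/2}\Omega$ at $x_0$, and so it vanishes.

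In case 2, choose $\zeta'$ so that $G_{\zeta'}$ is finite on $\zeta+i\ZZ$. Since $G_{\zeta'}$ has period $i$, the function $K(p/G_{\zeta'})$ vanishes at $x_0$ for every polynomial $p$ in $\eta$. The $k+1$ divided differences of $p/(\gamma G_{\zeta'})$ take arbitrary values as $p$ varies. Hence all the $k\times k$ minors vanish, which proves the claim.

There is therefore a nontrivial combination $f$ such that $f/\gamma$ is divisible by $\prod_{s\in S_m}(\eta-\eta(x_0+is))$. It is nonzero because $\Omega\not\equiv0$. The remaining poles of $G_\zeta f$ satisfy $|\im x|\ge\frac{m+1}2-|\im x_0|>\frac k2$, so $u\in\Oo_{k/2}$. Finally, $Ku=0$ because $G_\zeta$ has period $i$.
\end{proof}

\begin{theorem}\label{real}
If $\Omega$ vanishes at $x_0$ and $|\im x_0|<1/2$, then $\eta(x_0)$ is real.
\end{theorem}

\begin{proof}
Suppose that $\eta(x_0)$ is not real. Take $\zeta$, $f$ and $u$ from Lemma \ref{null}, and write $G=G_\zeta$ and $L=\zeta+i\ZZ$. Our assumption has the following consequences:
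\begin{itemize}
\item no point of $L$ has imaginary part in $\frac12\ZZ$;
\item the poles of $G$ are simple;
\item $V$, $V^*$ and $G^*$ are finite on $L$.
\end{itemize}
In particular $H$ acts on functions defined on $L$. Let $L_0$ be the set of points of $L$ with $|\im x|<k/2$. These are the $k$ points $x_0+is$, $s\in S_k$, so $f$ vanishes on $L_0$. Let $x_1$ be the point with $|\im x_1|<1/2$ and $x_1\pm i/2\in L$.

We show in three steps that $Q(u,u^*)=0$, which contradicts Lemma \ref{form}.

\medskip\noindent
\textit{First step.} Put $\p_j(t)=\p(t)/(t-\epsilon_j)$, and for a function $v$ on $L$ define
$$
\Lambda(v)=\sum_{j=1}^k\alpha_j\{\p_j(H)v,\phi_j\}(x_1).
$$
Then there is a constant $c$ such that $Q(u,v)=c\Lambda(v)$ for all $v\in\Oo_k$.

Indeed, for $g\in\Oo_1$, (\ref{green}) gives
$$
\int G\phi_j\,(H-\epsilon_j)g\,w\,dx=\int\Delta\big(WG^+\{g,\phi_j\}\big)\,dx .
$$
The right hand side is $-2\pi i$ times the sum of the residues of $WG^+\{g,\phi_j\}$ in the strip. This function can have a pole only at $x_1$ and, for W and AW, at $-x_1$ (modulo the period). In those two cases it is odd, so the two residues are equal. The integral is thus $c\{g,\phi_j\}(x_1)$, with $c$ independent of $j$ and $g$. Now take $g=\p_j(H)v$, sum over $j$, and use Lemma \ref{form}.

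\medskip\noindent
\textit{Second step.} $\Lambda(v)$ depends only on the values of $v$ on $L_0$.

If $\p(t)=\sum_mc_mt^m$, then $\p_j(t)=\sum_{r+s\le k-1}c_{r+s+1}t^r\epsilon_j^s$. Hence
$$
\Lambda(v)=\sum_{r+s\le k-1}c_{r+s+1}\{H^rv,H^sf\}(x_1).
$$
Each bracket consists of two products $(H^rv)(y')\,(H^sf)(y)$, where $y,y'$ are the points $x_1\pm i/2$ in some order. Note that $|\im y|+|\im y'|=1$. If $|\im y|+s<k/2$, then $(H^sf)(y)$ involves only values of $f$ on $L_0$, and it vanishes. Otherwise $|\im y|+s>k/2$, and then
$$
|\im y'|+r<1+r+s-k/2\le k/2 .
$$
In that case $(H^rv)(y')$ involves only values of $v$ on $L_0$.

\medskip\noindent
\textit{Third step.} $Q(u,u^*)=0$.

Approximate $u^*$ as in Lemma \ref{form}. The first two steps give $Q(u,u^*)=c\Lambda(u^*)$. On $L$ the function $G^*$ is constant and finite, so there $u^*=G^*(\zeta)\sum_l\bar\alpha_l\phi_l$. Since $\p_j(\epsilon_l)=0$ for $l\ne j$,
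$$
\Lambda(u^*)=G^*(\zeta)\sum_j|\alpha_j|^2\,\p_j(\epsilon_j)\,\{\phi_j,\phi_j\}(x_1)=0 .\qedhere
$$
\end{proof}

The sign condition on the eigenvalues cannot be dropped. For MP with $\theta=\pi/2$ and $F_1=\{2\}$, $\Omega$ is a multiple of $x^2+(a_1-1)/2$. It has nonreal zeros in the open strip for $1<a_1<3/2$, and the eigenvalue is negative exactly when $a_1>3/2$.

\section{Completeness and orthogonality}
As in the proof of completeness for the exceptional Laguerre polynomials in \cite{Du}, we first find an ideal inside the span of the $P_n$.

\begin{lemma}\label{ideal}
The space $K(\CC[\eta])$ contains a nonzero ideal of $\CC[\eta]$.
\end{lemma}

\begin{proof}
We use variation of constants. Let $C$ be the Casorati determinant of all the seeds, and $C_j$ that of the seeds other than $\phi_j$ ($C_1=1$ if $k=1$). Given $y\in\CC[\eta]$, put $\psi=D_{k+1}\Pi_0\,y/(C^+C^-)$, and suppose that
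\begin{equation}\label{voc}
\Delta u_j=(-1)^jC_j\psi,\qquad j=1,\dots,k.
\end{equation}
Then $\sum_j\phi_j(x+is)\Delta u_j(x)$ vanishes for $s\in S_{k-1}$ and equals $\pm C^+\psi$ for $s=k/2$. Consequently
$$
p(x)=\sum_j\phi_j(x)\,u_j(x+is)
$$
does not depend on $s\in S_k$. In $C(\phi_1,\dots,\phi_k,p)$, subtract from the last row the combination of the other rows with coefficients $u_j(x-i/2)$. Only the last entry survives, and the determinant equals $\pm C^-C^+\psi$. That is, $Kp=\pm y$.

It remains to solve (\ref{voc}) so that $p$ is a polynomial. Fix $m\ge k$ with $m-k/2\in\ZZ$, and let $g$ be the factor $g_1$ or $g_2$ of $\phi_j$. By the functional equation of $\Gamma$ and a count of parities, $g(x;a+m)\,C_j\psi/\Delta\eta$ is $y$ times a fixed rational function of $\eta$. It is therefore a polynomial, for every $j$, when $y$ lies in a suitable nonzero ideal.

Next, the operator
$$
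t\longmapsto\frac{g(x;a+m)}{\Delta\eta}\,\Delta\Big(\frac{t}{g(x;a+m+\frac12)}\Big)
$$
preserves $\CC[\eta]$ and is triangular. For $g=g_1$ its $n$-th diagonal entry is a nonzero multiple of $[a_1+a_2+2m+n]\neq0$, and likewise for $g_2$. So (\ref{voc}) has a solution $u_j=t_j/g(x;a+m+\frac12)$ with $t_j\in\CC[\eta]$.

For $s\in S_k$, the quotient $g(x;a)/g(x+is;a+m+\frac12)$ is a polynomial in $x$ (a Laurent polynomial in $q^{ix}$ for AW). Hence so is $p$. For W and AW, replacing $s$ by $-s$ shows that $p$ is even. Thus $p\in\CC[\eta]$.
\end{proof}

Put $N_n=\kappa\,\p(E_n)\nu_n$.

\begin{theorem}\label{pars}
We have $\kappa>0$, and each $P_n$ belongs to $L^2(\rho)$, with $0<\|P_n\|^2\le N_n$. Every $y\in L^2(\rho)$ satisfies
\begin{equation}\label{parseval}
\int|y|^2\rho\,dx=\sum_{n\ge0}\frac1{N_n}\Big|\int yP_n\,\rho\,dx\Big|^2 .
\end{equation}
In particular, the $P_n$ are complete in $L^2(\rho)$.
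\end{theorem}

\begin{proof}
Choose an ideal $I\subset K(\CC[\eta])$ with a real generator $y_0\ne0$ such that $\rho y_0$ and all the $\rho b_sy_0$ are holomorphic in $|\im x|\le k/2$. The weight $\rho y_0^2$ is bounded, and it decays exponentially or lives on a period. Polynomials are therefore dense in $L^2(\rho y_0^2)$, which means that $I$ is dense in $L^2(\rho)$.

Let $y=Kp\in I$ and $f\in\Oo_{k/2}$. In $\sum_s\int\rho\, b_s\,y\,f(x+is)\,dx$ we can shift each contour by $-is$ without meeting a pole. By (C),
\begin{equation}\label{key}
\int y\,Kf\,\rho\,dx=\int f\,K^\dagger y\,w\,dx=\kappa\,Q(p,f).
\end{equation}
For $f=p^*$ this gives $\int|y|^2\rho\,dx=\kappa Q(p,p^*)$, so $\kappa>0$. For $f=p_n$ it gives $\int yP_n\rho\,dx=\kappa\p(E_n)\hat p(n)$. Together these two identities are (\ref{parseval}) for $y\in I$.

In particular, $y\mapsto\int yP_n\rho\,dx$ has norm at most $N_n^{1/2}$ on $I$, so it is represented by some $Y\in L^2(\rho)$. The symmetric function $\rho y_0(P_n-Y)$ is integrable (with an exponential moment, outside the case AW), and it is orthogonal to all polynomials in $\eta$. Hence $P_n=Y$ and $\|P_n\|^2\le N_n$. By (C), $P_n\ne0$. Finally, (\ref{parseval}) extends to $L^2(\rho)$ by density.
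\end{proof}

We can now decide when the $P_n$ are orthogonal. Since they are eigenfunctions with distinct eigenvalues, this is the same as the hermiticity of their difference operator on their span.

\begin{theorem}\label{crit}
For admissible parameters the following conditions are equivalent.
\begin{enumerate}
\item The polynomials $P_n$, $n\ge0$, are orthogonal with respect to $\rho$.
\item $\Omega$, as a polynomial in $\eta$, has no zero in $J$, and there is no real $x$ at which all the $P_n$ vanish.
\item $\Omega$ has no zero in the closed strip $|\im x|\le1/2$, except possibly simple zeros at points where $\eta$ is a finite endpoint of $J$.
\end{enumerate}
In that case the $P_n$ form an orthogonal basis of $L^2(\rho)$, and $\|P_n\|^2=N_n$.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Taking $y=P_n$ in (\ref{parseval}) gives $\|P_n\|^2=N_n$. With Theorem \ref{pars}, this proves the last assertion. If (2) fails, Lemma \ref{null} provides a nonzero $u\in\Oo_{k/2}$ with $Ku=0$. By Lemma \ref{form}, the orthogonal series
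$$
Y=\sum_n\frac{\hat u(n)}{\nu_n}\,P_n
$$
converges in $L^2(\rho)$, and $\|Y\|^2=\kappa Q(u,u^*)>0$. However, for $y=Kp\in I$, (\ref{key}) gives
$$
\int yY\rho\,dx=\kappa\,Q(p,u)=\int y\,Ku\,\rho\,dx=0 .
$$
This is impossible because $I$ is dense.

(2) $\Rightarrow$ (3). By Theorem \ref{real}, $\Omega$ has no zero in the open strip. Suppose that it has a zero of order $r$ at $x_0\pm i/2$, with $x_0$ real. Then $\Omega^+\Omega^-$ vanishes to order $2r$ at $x_0$. Some $P_n$ does not vanish at $x_0$, and $P_n\in L^2(\rho)$, so $\tilde w$ must vanish there to order at least $2r$. The only real zeros of $\tilde w$ are double zeros at $x=0$ (W) and at the multiples of the half period (AW). Hence $r=1$, and $\eta(x_0\pm i/2)$ is an endpoint of $J$.

(3) $\Rightarrow$ (1). This is the contour argument of \cite{OS2}, to which we add the case of the endpoints. By (D), it suffices to show that $\tilde W\{P_m,P_n\}/\Omega^2$ is holomorphic in the closed strip. The function $\tilde W$ is holomorphic there because $\re\tilde a_j>0$, and it vanishes at the exceptional points of (3). So we only need $\{P_m,P_n\}/\Omega$ to be holomorphic at those points.

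Sylvester's identity gives
$$
\Pi_0^+\Pi_0^-\{P_m,P_n\}=\pm\,\Omega\,\Pi_{1/2}\cdot\frac{D_kD_{k+2}}{D_{k+1}^+D_{k+1}^-}\cdot\frac{C(\phi_1,\dots,\phi_k,p_m,p_n)}{D_{k+2}} .
$$
The first fraction is $\eta(x+i\frac{k+1}2)-\eta(x-i\frac{k+1}2)$. The second is entire, by the divided differences used in Lemma \ref{null}. Since $\Pi_0$ has no zero in $|\im x|\le1$, the proof is complete.
\end{proof}

Admissibility alone does not imply orthogonality. For W with $a=(3,3,1,5)$, $F_1=\{1\}$ and $F_2=\emptyset$, $\Omega$ is a multiple of $\eta-2$. The weight $\rho$ is then bounded and (\ref{parseval}) holds, but the $P_n$ are not orthogonal.

The next lemma is how we shall verify condition (2).

\begin{lemma}\label{cont}
Let the parameters range over a connected admissible set $X$, with $\F$ fixed. Assume that on $X$ the polynomial $\Omega$ never vanishes at a finite endpoint of $J$ and, if $J$ is unbounded, has constant degree. Then the number of zeros of $\Omega$ in $J$ is constant on $X$. If this number is zero and $X+\frac12\subset X$, then throughout $X$ the closed strip is free of zeros and the $P_n$ form an orthogonal basis of $L^2(\rho)$.
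\end{lemma}

\begin{proof}
The zeros move continuously, and by hypothesis they cannot enter or leave $J$ through its ends. The image of the open strip under $\eta$ is an open set containing $J$. By Theorem \ref{real}, all the zeros in this open set lie in $J$. Their number is thus locally constant. For the last assertion, (B) shows that $P_0$ has no zero for real $x$, so Theorem \ref{crit} applies.
\end{proof}

\section{Multi-indexed Wilson and Askey--Wilson polynomials}
We need two known facts about Newton bases.

First, if $t_0<t_1<\cdots$, the triangular matrix $\big(\prod_{j<r}(t_v-t_j)\big)_{v,r\ge0}$ has no negative minors. Indeed, after a translation of the $t_j$ and a positive scaling of the columns, it is the lower triangular factor of a totally positive Vandermonde matrix; see \cite{Cr}.

Second, for $0\le r_1<\dots<r_k\le d$ and arbitrary numbers $t_j$, the factorial Schur polynomial
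\begin{equation}\label{schur}
\det\Big(\prod_{j<r_m}(Y_l-t_j)\Big)_{l,m=1}^k\Big/\prod_{l<l'}(Y_{l'}-Y_l)
\end{equation}
is a nonempty sum of products of factors $Y_l-t_j$ with $j<d$. This is the tableau formula of \cite[6th variation]{Ma}.

\begin{theorem}\label{wil}
In the cases W and AW, let $F_2=\emptyset$ and $d=\max F_1$. Let $a_1,a_2$ be real, and let $a_3,a_4$ be real or conjugate. Assume that
$$
a_1>d+\tfrac k2,\qquad a_2>\tfrac k2,\qquad \re a_3,\ \re a_4>\max\{0,a_1-1\},\qquad a_3+a_4>a_1+a_2-2 .
$$
Then $\Omega$ has no zero in $|\im x|\le1/2$, and the $P_n$ form an orthogonal basis of $L^2(\rho)$.
\end{theorem}

\begin{proof}
For fixed $q$, these parameters form a connected set $X$ with $X+\frac12\subset X$. Since $a_3+a_4>a_1+a_2-2$, the eigenvalues $E_v'$ for the parameters $(1-a_2,1-a_1,a_3,a_4)$ are strictly increasing, and $\xi_v$ has degree $v$. Because $F_2=\emptyset$, $\Omega$ is a constant multiple of $C(\xi_v:v\in F_1)/D_k$. It therefore has degree $\sum_{v\in F_1}v-\binom k2$, and $X$ is admissible. We check the remaining hypotheses of Lemma \ref{cont}.

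\medskip\noindent
\textit{First step.} $\Omega$ does not vanish at the finite endpoints of $J$.

The hypergeometric series of $\xi_v$, $v\le d$, can be written, up to a nonzero factor, as
\begin{equation}\label{newton}
\sum_{r=0}^v\beta_r\prod_{j<r}(E'_v-E'_j)\prod_{j<r}[1-a_1+j\pm ix].
\end{equation}
Here $\beta_r$ does not depend on $v$, and it is a positive multiple of
$$
(-1)^r\Big/\prod_{j<r}[2-a_1-a_2+j]\,[1-a_1+a_3+j]\,[1-a_1+a_4+j].
$$
Since $a_1+a_2>d+1$, we get $\beta_r>0$ for $r\le d$.

Put $Y=\eta$ for W and $Y=-\eta$ for AW. Then $[1-a_1+j\pm ix]$ is a positive multiple of $Y-t_j$, where $t_j$ is the value of $Y$ at $x=i(a_1-1-j)$. Suppose that $\eta(x)$ is an endpoint of $J$. The nodes $x+is$, $s\in S_k$, then give real values $Y_l$, and they satisfy $|\im(x+is)|\le k/2<a_1-1-j$ for $j<d$. Hence $Y_l>t_j$ for $j<d$.

Expand $\Omega$ by the Cauchy--Binet formula. Up to a common nonzero factor, each term is a nonnegative minor of the matrix $\big(\prod_{j<r}(E_v'-E_j')\big)$, times a positive constant, times a positive polynomial (\ref{schur}). The minor with columns $F_1$ is positive. So $\Omega\neq0$ at the endpoint.

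\medskip\noindent
\textit{Second step.} For $a=(T,T,2T,2T)$ and $T$ large, $\Omega$ has no zero in $J$.

For W, put $\eta=T^2y$. Then (\ref{newton}), normalized so that $\beta_0=1$, tends to $\sum_r\binom vr(1+y)^r=(2+y)^v$. A multiple of $\Omega$ tends to the Wronskian of these powers, which is a constant times a power of $2+y$ of the same degree as $\Omega$. All the zeros of $\Omega$ thus satisfy $\eta\sim-2T^2$, and they lie outside $J$.

For AW, put $y=q^T\eta$. Then (\ref{newton}) tends to
$$
\sum_{r=0}^v\beta_r'\prod_{j<r}(q^{-v}-q^{-j})\prod_{j<r}(1-2q^{-1-j}y),\qquad\beta_r'>0 .
$$
For $\eta\in J$, all the nodes tend to $y=0$ uniformly. The argument of the first step shows that the Wronskian of these limit polynomials does not vanish at $y=0$. Hence $\Omega$ has no zero in $J$ for large $T$.

Lemma \ref{cont} now gives the theorem.
\end{proof}

The case $F_1=\emptyset$ follows by exchanging the two pairs of parameters.

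\section{Multi-indexed continuous Hahn and Meixner--Pollaczek polynomials}
Here $J=\RR$ has no finite endpoints, and the answer is more rigid. For cH put $\sigma=\re(a_3-a_1)$. Let $d_j$ be the index of the seed $\phi_j$, and put $e_j=d_j$ or $e_j=d_j-2\sigma$ according as $\phi_j$ comes from $F_1$ or $F_2$. The degree of $\Omega$ is at most
$$
\ell=\sum_jd_j-\binom k2+2k_1k_2 .
$$
By Stirling's formula, $g_2/g_1$ behaves like a constant times $x^{-2\sigma}$ as $x\to+\infty$. So the coefficient of $x^\ell$ in $\Omega$ is a nonzero multiple of
\begin{equation}\label{lead}
\prod_{d\in F_1}(d+1+2\sigma)_d\prod_{d\in F_2}(d+1-2\sigma)_d\prod_{j<l}(e_l-e_j);
\end{equation}
see also \cite[Appendix A]{Od1}. For MP the degree is always $\ell$.

\begin{theorem}\label{hahn}
Let the parameters be admissible and, for cH, assume that (\ref{lead}) is not zero. Then the $P_n$ are orthogonal if and only if $\Omega$ has no real zero. For cH this property depends only on $\F$ and $\sigma$. For MP it depends only on $F_1$.
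\end{theorem}

\begin{proof}
The admissible parameters (with $\sigma$ fixed, for cH) form a convex set $X$ with $X+\frac12\subset X$, on which $\Omega$ has degree $\ell$. Apply Lemma \ref{cont} and Theorem \ref{crit}.
\end{proof}

To find pairs $\F$ with this property we pass to a limit in which $H$ becomes a differential operator. The following lemma is familiar from symmetric multi-soliton potentials (see \cite{Su}); we include its short proof.

\begin{lemma}\label{sol}
Let $U$ be smooth and even, and let $\chi_j''=(U+\lambda_j)\chi_j$, with $\lambda_1<\dots<\lambda_k$. Assume that each $\chi_j$ is positive on $(0,\infty)$, and that it is even for odd $j$ and odd for even $j$. Then the Wronskian of $\chi_1,\dots,\chi_k$ has no real zero.
\end{lemma}

\begin{proof}
We have $\chi_1(0)\ne0$, since $\chi_1$ is a nonzero even solution. Hence $\chi_1>0$ on $\RR$. For $j\ge2$, the function $\chi_1\chi_j'-\chi_1'\chi_j$ is nonnegative at $0$, and its derivative $(\lambda_j-\lambda_1)\chi_1\chi_j$ is positive on $(0,\infty)$. So $\chi_j'-\chi_j\chi_1'/\chi_1$ is positive on $(0,\infty)$, and its parity is opposite to that of $\chi_j$. These $k-1$ functions satisfy the hypotheses with $U-2(\log\chi_1)''$ in place of $U$. Their Wronskian is the original one divided by $\chi_1$, and we conclude by induction.
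\end{proof}

\begin{theorem}\label{parity}
In the cases cH and MP, suppose that $\epsilon_1<\dots<\epsilon_k<0$ and that $d_j\equiv j-1\pmod2$ for all $j$. For cH, suppose also that $\sigma>-1$ if $F_1\ne\emptyset$, and that $\sigma<1$ if $F_2\neq\emptyset$. Then $\Omega$ has no zero in $|\im x|\le1/2$, and the $P_n$ form an orthogonal basis of $L^2(\rho)$.
\end{theorem}

\begin{proof}
Consider cH first. Put $\lambda_j=(d_j+\frac12\pm\sigma)^2$, with the plus sign for $F_1$ and the minus sign for $F_2$. Then $\epsilon_j-\lambda_j$ does not depend on $j$, so the $\lambda_j$ are increasing. It follows that the $e_j$ are distinct and that (\ref{lead}) is not zero. The parameters are admissible. By Theorems \ref{hahn} and \ref{crit}, it is enough to show that $\Omega$ has no real zero when $a_1=T$, $a_3=T+\sigma$ and $T$ is large.

For these parameters the monic polynomials $\xi_v$ of the first type satisfy
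$$
\xi_{v+1}=x\xi_v+\frac{v(2T-v-1)(2T+2\sigma+v-1)(v+2\sigma)}{4(2v+2\sigma-1)(2v+2\sigma+1)}\,\xi_{v-1},
$$
where for $v=1$ the factor $2\sigma+1$ is to be cancelled. So $T^{-v}\xi_v(Ty)$ tends to $r_v^\sigma(y)$, the monic multiple of the Jacobi polynomial $P_v^{(\sigma,\sigma)}(iy)$. For $\sigma>-1$ the recurrence shows that $r_v^\sigma$ has the parity of $v$ and is positive for $y>0$. The polynomials of the second type tend in the same way to $r_v^{-\sigma}$. Moreover, $T^{2\sigma}(g_2/g_1)(Ty)\to(1+y^2)^{-\sigma}$, locally uniformly for $|\im y|<1$.

Define $\psi_j=(1+y^2)^{\pm\sigma/2}\,r_{d_j}^{\pm\sigma}(y)$, with the same convention on signs. The limits above, and the corresponding one for $\Pi_{1/2}$, show that a suitable multiple of $\Omega(Ty)$ tends to
\begin{equation}\label{lim}
(1+y^2)^{k_1k_2+\sigma(k_2-k_1)/2}\,\operatorname{Wr}(\psi_1,\dots,\psi_k),
\end{equation}
where $\operatorname{Wr}$ denotes the Wronskian. This limit is a polynomial. Its degree is exactly $\ell$, because the $e_j$ are distinct. Hence all the zeros of $\Omega(Ty)$ tend to zeros of (\ref{lim}).

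The $\psi_j$ satisfy the associated Legendre equation
$$
\big((1+y^2)\psi_j'\big)'+\frac{\sigma^2}{1+y^2}\,\psi_j=\big(\lambda_j-\tfrac14\big)\psi_j .
$$
With $y=\sinh t$, the functions $\chi_j=(\cosh t)^{1/2}\psi_j$ satisfy the hypotheses of Lemma \ref{sol}. So (\ref{lim}) has no real zero, and neither has $\Omega$ for large $T$.

For MP, take $\theta=\pi/2$ and $a_1=T$. The monic $\xi_v$ satisfy $\xi_{v+1}=x\xi_v+\frac v4(2T-v-1)\xi_{v-1}$. So $T^{-v/2}\xi_v(\sqrt T\,y)$ tends to $r_v$, where $r_0=1$, $r_1=y$ and $r_{v+1}=yr_v+\frac v2r_{v-1}$. The functions $\chi=e^{y^2/2}r_v$ satisfy $\chi''=(y^2+2v+1)\chi$, and the proof ends in the same way.
\end{proof}

As an illustration, take cH with $F_1=\{0\}$, $F_2=\{1\}$ and real parameters $a_1>1/2$, $a_3>1$. Then $\Omega$ is a multiple of
$$
(1-2\sigma)x^2+(a_1-\tfrac12)(a_3-\tfrac12).
$$
For $\sigma<1/2$ the indices are in the order $0,1$. The zeros lie outside the closed strip, as Theorem \ref{real} predicts, because $2a_1(2a_3-2)>0$. For $\sigma>1/2$ the zeros are real, and the $P_n$ are complete but not orthogonal.

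\noindent
\textit{Mathematics Subject Classification}: 42C05, 33C45, 33D45, 39A70.

\noindent
\textit{Key words and phrases}: Multi-indexed orthogonal polynomials. Casorati determinants. Christoffel transform. Askey--Wilson polynomials. Wilson polynomials. Continuous Hahn polynomials. Meixner--Pollaczek polynomials.

\end{document}
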